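\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{braket}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Unbounded reentrance and universal entanglement scaling in the moir\'e-modulated extended Su-Schrieffer-Heeger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moir\'e modulation can drive a chiral chain through a reentrant sequence of topological phases. However, the evidence that these transitions share one universality class, with a central charge $c$ equal to the jump of the winding number, has been numerical. Here, we prove both statements for the moir\'e-modulated extended Su-Schrieffer-Heeger (SSH) model with arbitrary coprime periods and almost all hoppings. They follow from a stronger result, valid for every finite-range chiral chain near simple Dirac points, with any number of bands. Up to a vanishing error, the entanglement entropy on a finite ring is a sum of $c$ copies of one universal crossover function and one constant for each cut. At criticality this gives the Calabrese-Cardy chord formula on the lattice. We also prove that the number of reentrant transitions grows without bound with the moir\'e period, for every intercell hopping $w$, and that edge modes and midgap entanglement levels are exactly equal in number, both in the gapped phases and at the Dirac transitions.
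\end{abstract}

\maketitle

\section{Introduction}
Moir\'e patterns offer a way to reshape band structures in two dimensions~\cite{Cao} and in one~\cite{Vu}. In one dimension, commensurate~\cite{Zhang25} and quasiperiodic~\cite{Niu,Meng} modulations can make a topological phase disappear and return. Zhang, Quezada, and Dong~\cite{ZQD} studied this effect in an extended SSH chain whose intracell hopping carries two periods. They derived the phase boundary for intercell hopping $w=0$ and computed it numerically for $w\neq0$. For the periods $(3,7)$, their numerics gave critical exponents close to one, a central charge close to the jump $|\Delta\nu|$ of the winding number, and as many midgap entanglement levels as edge modes. A non-Hermitian sequel~\cite{ZDZ} observed that the determinant of the chiral block is a polynomial of low degree. It obtained analytical boundaries for the periods $(2,3)$ and counted entanglement zero modes by factorizing a scalar determinant. Root counting of this kind is well established for Majorana and chiral chains~\cite{DeGottardi,VJP,Balabanov}, and its relation to the central charge goes back to Ref.~\cite{VJP}.

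Entanglement near such transitions is well understood in field theory. The chord formula and a universal massive crossover were predicted in Refs.~\cite{CC,CFH}, and the crossover was examined in lattice models in Ref.~\cite{WGK}. Derivations from a microscopic Hamiltonian cover special limits. They include critical chains with a scalar symbol~\cite{JK,KM}, infinitely long blocks in gapped chains~\cite{IJK,IMM}, the continuum Fermi gas on a circle~\cite{CMV}, and the leading logarithm for periodic Schr\"odinger operators~\cite{PS}. For several bands, the closest result is the theorem of Basor, Ehrhardt, and Virtanen on block Toeplitz determinants with jumps~\cite{BEV}. It applies to an infinite chain exactly at criticality, with the spectral parameter kept off the interval that contains the entanglement spectrum. We know of no proof that covers a multiband chain on a finite ring, or its crossover region. The correspondence between entanglement levels and edge modes is known for gapped phases~\cite{RH,Fidkowski}. It has been extended to Dirac critical points by a continuum argument~\cite{GYY}, and it fails at Lifshitz points~\cite{ChouYu}.

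In this work, we determine the entropy throughout the critical region. Consider $l$ supercells on a ring of $L$ supercells, with chord length $d=(L/\pi)\sin(\pi l/L)$. Let the chain be close to a transition with $c$ Dirac points, at momenta $k_\alpha$ and with signed inverse correlation lengths $\kappa_\alpha$. Our main result is
\begin{equation}\label{main}
\cS=\sum_{\alpha=1}^{c}\left[\frac13\ln\frac{d}{1+|\kappa_\alpha|d}+\Phi\Big(\frac lL,\kappa_\alpha d,-Lk_\alpha\Big)\right]+s_j+s_{j'}+o(1).
\end{equation}
The function $\Phi$ is the same for all finite-range chiral chains. The constants $s_j$ and $s_{j'}$ depend only on the critical Hamiltonian and on the positions of the two cuts inside their supercells. We first construct $\Phi$ in the simplified case $w=0$. We then treat general $w$, where we give the phase diagram for all periods and prove that reentrant sequences become arbitrarily long. We show that $c=|\Delta\nu|$ outside a set of hoppings of measure zero, prove the bulk-boundary correspondence for the full matrix problem, and establish Eq.~(\ref{main}). No simulations are used.

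\section{\label{sec2}Model and Theory}
The model of Ref.~\cite{ZQD} has two sublattices M and W and the Hamiltonian
\begin{equation}\label{ham}
\hat H=\sum_j\big(v_j\hat c^\dagger_{M,j}+w\,\hat c^\dagger_{M,j+1}+J\,\hat c^\dagger_{M,j+2}\big)\hat c_{W,j}+\mathrm{H.c.},
\end{equation}
where
\begin{equation}
v_j=v+mf_j,\qquad f_j=\cos\frac{2\pi j}{a_1}+\cos\frac{2\pi j}{a_2}.
\end{equation}
Our $m$ and $J$ are the $m_o$ and $J_2$ of that paper. We take $v,J>0$, $m\ge0$, real $w$, and coprime periods $2\le a_1<a_2$. A supercell contains $N=a_1a_2$ unit cells. Lengths are measured in supercells, and $z=e^{ik}$. The Bloch Hamiltonian is
\begin{equation}\label{bloch}
H(k)=\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix},\qquad q(z)=\mathrm{diag}(v_1,\dots,v_N)+wT+JT^2,
\end{equation}
with $T\ket j=\ket{j+1}$ for $j<N$ and $T\ket N=z\ket1$. By the argument principle, the winding number $\nu$ is the number of zeros of $\det q$ in $|z|<1$. The gap closes when a zero lies on the unit circle. We call such a zero a Dirac point if it is simple.

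At half filling the Fermi projector is $(1-\Gamma)/2$, where
\begin{equation}
\Gamma=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad U=(qq^\dagger)^{-1/2}q.
\end{equation}
We cut a periodic ring after unit cell $j$ of one supercell and after unit cell $j'$ of the supercell $l$ places further on. Let $P$ project on the part A between the cuts and $P^\perp$ on the remainder B. The entanglement spectrum $\{\zeta_n\}$ is the spectrum of $P(1-\Gamma)P/2$ on A, and $\cS=\sum_nh(\zeta_n)$ with $h(\zeta)=-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)$~\cite{PE}. Since $\Gamma^2=1$, the singular values of $P\Gamma P^\perp$ are $2\sqrt{\zeta_n(1-\zeta_n)}$. Therefore
\begin{equation}\label{ee}
\cS=E(P\Gamma P^\perp),\qquad E(X)=\sum_n\eta\big(\mathsf s_n(X)\big),\qquad \eta(s)=h\Big(\frac{1+\sqrt{1-s^2}}2\Big),
\end{equation}
where $\mathsf s_n(X)$ are the singular values of $X$ in decreasing order.

This form is convenient because $\eta$, unlike $h$, is continuously differentiable on $[0,1]$. For $s=1/\cosh t$ one finds $\eta'(s)=t/\sinh t$, so $0\le\eta'\le1$ and $\eta(0)=\eta'(0)=0$. Mirsky's inequality for the trace norm, $\sum_n|\mathsf s_n(X)-\mathsf s_n(Y)|\le\|X-Y\|_1$~\cite{Simon}, gives
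\begin{equation}\label{lip}
|E(X)-E(Y)|\le\|X-Y\|_1 .
\end{equation}

Perturbative comparisons have been used to show that the leading term of the entropy is stable~\cite{MS}. We need a version that also controls the constant term. Let $X_n$ and $Y_n$ be trace-class contractions between fixed Hilbert spaces. Suppose that $Y_n\to\cY$ and $Y_n^\dagger\to\cY^\dagger$ strongly, and that $X_n-Y_n\to\cX-\cY$ in trace norm. The limits $\cX$ and $\cY$ need not be compact. The difference $\Tr[(X_n^\dagger X_n)^p-(Y_n^\dagger Y_n)^p]$ telescopes into $2p$ traces. Each contains one factor $X_n-Y_n$ or its adjoint, multiplied by strongly convergent contractions. The difference thus converges to
\begin{equation}\label{moments}
\Omega_p=\Tr\big[(\cX^\dagger\cX)^p-(\cY^\dagger\cY)^p\big].
\end{equation}
By the Weierstrass theorem there are even polynomials $\phi$, with $\phi(0)=0$, for which $\sup|\eta'-\phi'|$ is arbitrarily small. By Mirsky's inequality, replacing $\eta$ by $\phi$ changes $E(X_n)-E(Y_n)$ by at most $\sup|\eta'-\phi'|\,\|X_n-Y_n\|_1$. This is small uniformly in $n$, which proves the following comparison principle.

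\emph{Under these assumptions the limit
\begin{equation}\label{comp}
\Omega(\cX,\cY)=\lim_{n\to\infty}\big[E(X_n)-E(Y_n)\big]
\end{equation}
exists and is determined by the numbers $\Omega_p$.}

Like each $\Omega_p$, it is additive over direct sums and changes sign when its arguments are exchanged. It is also unchanged when both arguments are replaced by their adjoints. To see this, differentiate Eq.~(\ref{moments}) along the segment from $\cY$ to $\cX$ and use cyclicity of the trace.

\section{\label{sec3}Intercell hopping $w=0$}
Write $\Pi(m)=\prod_{j=1}^Nv_j$. For $w=0$ and odd $N$ we have $\det q=\Pi+J^Nz^2$, which gives the boundary $|\Pi|=J^N$ of Ref.~\cite{ZQD}. For even $N$ this criterion must be changed. In that case $\det q=[\Pi_e-(-J)^{N/2}z][\Pi_o-(-J)^{N/2}z]$, where $\Pi_{e}$ and $\Pi_o$ are the products over even and odd $j$. The two zeros then cross the circle separately in general.

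For odd $N$, let $f_j$ take $n_0$ distinct negative values. The function $\ln|\Pi|$ is strictly concave between consecutive zeros $m=-v/f_j$. It decreases before the first positive zero, because $\sum_jf_j=0$, and it increases after the last. Hence there are at most $2n_0$ transitions, and exactly $2n_0$ for small $J$. For the periods $(3,7)$, $n_0=2$. If $J^N$ equals the maximum of $|\Pi|$ between two zeros, two Dirac points appear although $\nu=2$ on both sides. The relation $c=|\Delta\nu|$ therefore has exceptions.

We turn to the entanglement scaling. At $w=m=0$ the model splits into two ordinary SSH chains, and one such chain defines $\Phi$. Up to a gauge choice, its flattened block is
\begin{equation}\label{ssh}
u(k)=\frac{1-e^{-\kappa+ik}}{|1-e^{-\kappa+ik}|}=\sum_nu_ne^{ikn}.
\end{equation}
We place it on a ring with flux $\theta$, so that $U_{xx'}=L^{-1}\sum_ku(k)e^{-ik(x-x')}$ with $k\in(2\pi\mathbb Z+\theta)/L$. Part A consists of the cells $1,\dots,l$. The blocks $X=PUP^\perp$ and $PU^\dagger P^\perp$ of a finite unitary matrix have the same nonzero singular values, so $\cS_{\rm SSH}=2E(X)$. Define
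\begin{equation}
\lambda=\frac lL,\qquad y=\kappa d,\qquad R=\frac{d}{1+|y|}.
\end{equation}
Consider any sequence with $R\to\infty$ along which $(\lambda,y,\theta)$ converges in
\begin{equation}\label{domain}
[0,1]\times[-\infty,\infty]\times(\mathbb R/2\pi\mathbb Z),\qquad (y,\theta)\ne(0,0).
\end{equation}
Then $\tilde\kappa=\kappa R=y/(1+|y|)$ converges in $[-1,1]$. The scaled lengths $\Lambda_A=l/R$ and $\Lambda_B=(L-l)/R$ converge in $[1,\infty]$. These limits depend only on the limit point. We assume $R\ge2$, and $C$ denotes constants that are uniform along the sequence.

For $\kappa>0$, write $u=[(1-e^{-\kappa}z)/(1-e^{-\kappa}/z)]^{1/2}$. Deforming the Fourier contour onto the branch cut $z>e^\kappa$ for $n\ge1$, and onto $0<z<e^{-\kappa}$ for $n\le0$, gives
\begin{equation}\label{laplace}
u_n=-\frac{\mathrm{sgn}\,r}{\pi}\int_{|\kappa|}^\infty\!\mathrm dt\,\rho(t)^{\mathrm{sgn}\,r}e^{-|r|t},\qquad
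\rho(t)=\sqrt{\frac{\sinh[(t-\kappa)/2]}{\sinh[(t+\kappa)/2]}},\qquad r=n-\frac12 .
\end{equation}
The formula also holds for $\kappa<0$, since $\kappa\to-\kappa$ sends $u_n$ to $-u_{1-n}$. On the ring, $U_{xx'}=\sum_pe^{ip\theta}u_{x-x'+pL}$. Summing the two geometric series yields
\begin{equation}\label{X}
X=\sum_{\sigma=\pm}\frac{\chi_\sigma}{\pi}\int_{|\kappa|}^\infty\!\mathrm dt\;\frac{[\rho(t)e^{t/2}]^{-\sigma}}{1-e^{-i\sigma\theta-Lt}}\,\ket{A_\sigma}\!\bra{B_\sigma},
\qquad\chi_+=1,\quad\chi_-=-e^{i\theta},
\end{equation}
which extends to $\kappa=0$, $\theta\neq0$ by continuity. Here $\sigma=+$ labels the cut at $l+\frac12$ and $\sigma=-$ the cut at $\frac12$. The vectors $A_\sigma$ and $B_\sigma$ have entries $e^{-ts}$, where $s=\frac12,\frac32,\dots$ is the distance from cut $\sigma$, measured inside A and B, respectively.

We compare $X$ with two independent cuts of an infinite chain. Label each cell of A by the nearer cut and its distance from that cut, and do the same for B. This embeds each part in two half-lines. Let $O_\sigma$ be the vector $e^{-ts}$ on the whole half-line $\sigma$. Define $Y$ by Eq.~(\ref{X}) with $\kappa$ replaced by $1/R$, the denominator replaced by $1$, and both vectors replaced by $O_\sigma$. By Eq.~(\ref{laplace}), $E(Y)$ is the entropy of half of an infinite SSH chain with $\kappa=1/R$, cut at a weak bond.

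The entanglement spectrum of that half chain is known exactly~\cite{IJK,Eisler}. It is $\zeta_n=1/(1+e^{(2n-1)\epsilon})$ for $n\in\mathbb Z$, where $\epsilon=\pi K(\sqrt{1-e^{-2/R}})/K(e^{-1/R})$ and $K$ is the complete elliptic integral as a function of the modulus. We have $\pi^2/\epsilon=\ln(8R)+o(1)$ and $\int h[1/(1+e^x)]\,\mathrm dx=\pi^2/3$. Poisson summation then gives
\begin{equation}\label{half}
E(Y)=\tfrac16\ln(8R)+o(1).
\end{equation}

To apply the comparison principle, represent each cell by a normalized step function of width $1/R$ in $L^2(0,\infty)$, and put $\tau=Rt$. For fixed $\tau$, the vectors $R^{-1/2}A_\sigma$, $R^{-1/2}B_\sigma$, and $R^{-1/2}O_\sigma$ converge in $L^2$. The finite-rank integrands of $X$ and $Y$ thus converge in trace norm for almost every $\tau$. We bound them separately for large and small $\tau$.

For $\tau\ge2$ and either value of $\kappa$,
\begin{equation}
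|\ln\rho|\le\frac{1}{2R}\coth\frac t4\le\frac1{2R}+\frac2\tau .
\end{equation}
The denominator in Eq.~(\ref{X}) differs from $1$ by at most $e^{-\tau}$. Moreover, $\|A_\sigma\|\le\|O_\sigma\|=(2\sinh t)^{-1/2}$, and $\lfloor l/2\rfloor\ge R/3$ gives $\|A_\sigma-O_\sigma\|\le\sqrt2e^{-\tau/3}\|O_\sigma\|$. The same holds for $B_\sigma$. The trace norm of the difference of the two integrands is therefore at most
\begin{equation}\label{uv}
C\,\frac{e^{t/2}}{\sinh t}\Big(\frac1R+\frac1\tau\Big)\mathrm dt=C\,\frac{t(1+t)e^{t/2}}{\sinh t}\,\frac{\mathrm d\tau}{\tau^2}\le C'\frac{\mathrm d\tau}{\tau^2}.
\end{equation}

For $|\tilde\kappa|<\tau<2$, the denominator stays away from zero, because $Lt\ge\pi|y|$ and $(y,\theta)$ avoids $(0,0)$. We also have $\rho^{\pm1}\le C\sqrt{\tau/(\tau-|\tilde\kappa|)}$ and
\begin{equation}
\|A_\sigma\|\,\|B_\sigma\|\,\mathrm dt\le\sqrt{\min(\Lambda_A,\tau^{-1})\min(\Lambda_B,\tau^{-1})}\;\mathrm d\tau\le C\tau^{-1/2}\mathrm d\tau .
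\end{equation}
The last step holds because $|y|\ge1$ forces $\tau\ge\frac12$, while $|y|<1$ forces $\min(\Lambda_A,\Lambda_B)\le\pi$. The integrand of $X$ is thus bounded by $C(\tau-|\tilde\kappa|)^{-1/2}$. Likewise, that of $Y$ is bounded by $C(\tau-1)^{-1/2}$ on $1<\tau<2$.

These bounds are uniformly integrable, so $X-Y$ converges in trace norm by Vitali's theorem. On test functions supported away from the cuts, the integrand of $Y$ decays exponentially in $\tau$. Dominated convergence and $\|Y\|\le1$ then show that $Y$ and $Y^\dagger$ converge strongly. The limits $\cX$ and $\cY$ depend only on the limit point, and Eqs.~(\ref{comp}) and (\ref{half}) give
\begin{equation}\label{Phi}
\cS_{\rm SSH}=\tfrac13\ln R+\Phi(\lambda,y,\theta)+o(1),\qquad\Phi=\ln2+2\,\Omega(\cX,\cY).
\end{equation}
The limit exists along every such sequence. Hence $\Phi$ is continuous on the domain (\ref{domain}), and the convergence is uniform on its compact subsets.

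Two limits of $\Phi$ can be identified. For $y=+\infty$ we have $\cX=\cY$. For $y=-\infty$, $\cX$ is $\cY$ with its two blocks exchanged, up to phases, and their contributions to $\Omega$ cancel. In both cases $\Phi=\ln2$.

For $\kappa=0$ and $0<\theta<2\pi$, a geometric sum gives $U_{xx'}=-e^{i(\pi-\theta)r/L}/[L\sin(\pi r/L)]$ with $r=x-x'-\frac12$. On-site phases remove $\theta$, so we may set $\theta=\pi$. For $0<\lambda<1$, the kernel of $\cX$ is then
\begin{equation}
\cX(s,s')=\frac{1}{\Lambda\sin[\pi(s+s')/\Lambda]},\qquad\Lambda=\Lambda_A+\Lambda_B,\qquad\frac\Lambda\pi\sin\frac{\pi\Lambda_A}\Lambda=1,
\end{equation}
where $s$ and $s'$ are the scaled distances from the cut $\sigma=+$ in A and B. We use the standard conformal coordinate~\cite{CH}
\begin{equation}
\xi=\ln\frac{\sin(\pi s/\Lambda)}{\sin[\pi(\Lambda_A-s)/\Lambda]},
\end{equation}
and its analogue $\xi'$ on B. With the Jacobian factors included, the kernel becomes $1/\{2\pi\cosh[(\xi-\xi')/2]\}$, which is a convolution independent of $\lambda$.

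The trace in Eq.~(\ref{moments}) is the limit, as $\delta\to0$, of the trace over the points farther than $\delta$ from both cuts. In B these points fill $|\xi'|<\ln(1/\delta)+o(1)$. The term $(\cX^\dagger\cX)^p$ therefore contributes $2\ln(1/\delta)+o(1)$ times a constant independent of $\lambda$. The term $(\cY^\dagger\cY)^p$ does not involve $\lambda$. So no $\Omega_p$ depends on $\lambda$, and continuity covers $\lambda=0,1$. We conclude that
\begin{equation}\label{limits}
\Phi(\lambda,0,\theta)=\Phi_0,\qquad\Phi(\lambda,\pm\infty,\theta)=\ln2,
\end{equation}
where $\Phi_0$ is an absolute constant. Comparison with Ref.~\cite{JK} identifies $\Phi_0\approx0.957$, but we do not need this value.

\section{\label{sec4}Intercell hopping $w\neq0$}
We now allow any $w$, with $w=0$ included. The matrix $T^{-1}q$ is periodic tridiagonal. The permutations that contribute to its determinant are the products of disjoint neighboring transpositions and the two full cycles. Multiplying by $\det T=(-1)^{N-1}z$ gives
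\begin{equation}\label{det}
\det q(z)=\Pi+(-1)^{N-1}Dz+J^Nz^2,\qquad D=\Tr\prod_{j=1}^N\begin{pmatrix}w&-Jv_j\\1&0\end{pmatrix}.
\end{equation}
This is the polynomial of Ref.~\cite{ZDZ} for arbitrary periods, written with transfer matrices as in Ref.~\cite{DeGottardi}. In a gapped phase, exactly one zero lies in the disk if and only if $\det q(1)\det q(-1)<0$. Otherwise both zeros lie on the same side of the circle, and their product $\Pi/J^N$ decides which. Thus
\begin{equation}\label{phase}
\nu=\begin{cases}1,&|D|>|J^N+\Pi|,\\
2,&|D|<|J^N+\Pi|\ \text{and}\ |\Pi|<J^N,\\
0,&|D|<|J^N+\Pi|\ \text{and}\ |\Pi|>J^N.\end{cases}
\end{equation}
The gap closes at $z=\pm1$ when $|D|=|J^N+\Pi|$. It closes at a conjugate pair when $\Pi=J^N$ and $|D|<2J^N$. As a check, Ref.~\cite{ZQD} reports a $0\to2$ transition at $m=0.2790$ for $v=1.3$, $w=0.7$, $J=1.27$, and periods $(3,7)$. Substitution gives $\Pi^{1/21}=1.270$.

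We next show that the reentrant sequence becomes arbitrarily long at fixed hoppings. Put $g=-v/m$, so that $v_j=m(f_j-g)$. By the Chinese remainder theorem, $f_j$ runs over all sums $\cos(2\pi p/a_1)+\cos(2\pi p'/a_2)$. Let $I\subset[-\frac12,0)$ be a closed interval of length $2\pi/a_2$. Fix $p$ with $\cos(2\pi p/a_1)\le0$. As $p'$ varies, the sum falls from at least $0$ to at most $-\frac12$ in steps no longer than $I$. Hence $I$ contains some $f_j$. There $\Pi=0$, so $\det q$ vanishes at $z=0$, and $\nu\ge1$ at all nearby gapped points.

To find a trivial point in $I$, let $\ell(f)$ be the average of $\ln|f-g|$ over $g\in I$. On $[-2,2]$ this function first decreases and then increases, and it lies between $\ln(\pi/a_2)-1$ and $\ln3$. The function $\beta\mapsto\ell[\cos(2\pi p/a_1)+\cos\beta]$ therefore has total variation $O(\ln a_2)$. Its mean over $a_2$ equally spaced angles differs from its mean over the circle by $O(a_2^{-1}\ln a_2)$. The latter mean is at least $-\ln2$, since $\int_0^{2\pi}\ln|x+\cos\beta|\,\mathrm d\beta/2\pi\ge-\ln2$ for all real $x$. For $a_2$ larger than an absolute constant, some $g\in I$ thus satisfies
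\begin{equation}
|\Pi|\ge(m/3)^N .
\end{equation}
Bounding the matrix entries in Eq.~(\ref{det}) by their largest moduli gives
\begin{equation}
|D|\le2\big[|w|+\sqrt{J(v+2m)}\big]^N .
\end{equation}
Choose $m_*\ge2v$ such that $m/9>\max\{J,|w|+\sqrt{J(v+2m)}\}$ for all $m\ge m_*$. This choice does not depend on the periods. If $I\subset[-v/m_*,0)$, the point just found has $|\Pi|>|D|+J^N$, and so $\nu=0$.

Every gap closing is a zero of $\Pi-J^N$ or of $J^N+\Pi\pm D$. These are polynomials in $m$ of degree at most $N$, and none of them vanishes at that trivial point. Counting disjoint intervals $I$ gives the following bounds.

\emph{For all $v,J>0$, all $w$, and all sufficiently large $a_2$, the number $\mathcal N$ of topological transitions met as $m$ increases satisfies}
\begin{equation}\label{count}
\frac{v}{2\pi m_*}\,a_2-2\le\mathcal N\le3a_1a_2 .
\end{equation}
At fixed $a_1$, the number of transitions is therefore of exact order $N$.

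Almost all transitions are regular. Under $(w,J)\to(bw,b^2J)$ with $b>0$, we have $D\to b^ND$, so both zeros $z_\pm(m)$ are divided by $b^N$. The discriminant $D^2-4J^N\Pi$ is not the zero polynomial, because $\Pi$ has a simple zero at $m=-v/2$. Remove the finitely many $m$ at which the discriminant or $\Pi$ vanishes. Remove also the zeros of $D$, unless $D\equiv0$.

On each remaining interval the zeros $z_\pm$ are distinct. Their moduli are analytic algebraic functions of $m$, and so have finitely many critical values. The moduli can coincide only for a conjugate pair or for $D\equiv0$, and then they coincide on the whole interval. Discard the finitely many $b$ for which $b^N$ is a critical value, or equals $|z_\pm|$ at a removed point. Since the curves $(bw,b^2J)$ fill the half-plane $J>0$, we obtain the following.

\emph{For almost all $(w,J)$, and for all but finitely many $J$ at $w=0$, every gap closing $m_c$ has $c=1$ or $c=2$ Dirac points and no other zero on the circle. They cross the circle in the same direction with nonzero speed, so that $c=|\Delta\nu|$.}

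That this $c$ is the central charge will follow from Eq.~(\ref{main}).

We now prove the bulk-boundary correspondence. Let $\det q$ have $n_<$ zeros in the open disk and only simple zeros $z_\alpha$, if any, on the circle. Choose the supercell to begin at the cut, which does not change $\det q$. Identify each sublattice of the half chain with the Hardy space $\mathcal H$ of $\mathbb C^N$-valued functions analytic in the disk. We use two standard facts~\cite{RR}.

(i) A bounded analytic matrix function $Z$ with $\det Z\not\equiv0$ factorizes as $\Theta Z_o$, with $\Theta$ inner and $Z_o$ outer. The closure of $Z\mathcal H$ is $\Theta\mathcal H$. Its codimension is $n$ if the inner factor of $\det Z$ is a Blaschke product of degree $n$.

(ii) A bounded positive matrix function $\Sigma$ with integrable $\ln\det\Sigma$ equals $GG^\dagger$, where $G$ is bounded and analytic and $\det G$ is outer.

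Since $q$ is a polynomial, the open half chain has the block $q:\mathcal H\to\mathcal H$, which is injective. Its zero modes thus form $(q\mathcal H)^\perp$, which has dimension $n_<$ by (i). We write $q=\Theta q_o$, where $q_o$ is rational and invertible in the open disk.

The levels $\zeta=\frac12$ correspond to the vectors $\psi\in\mathcal H$ with $U\psi\perp\mathcal H$ or with $U^\dagger\psi\perp\mathcal H$. Apply (ii) to $\Sigma=(qq^\dagger)^{1/2}$ and put $Z=G^{-1}q$, so that $U=(G^\dagger)^{-1}Z$. On the circle, $Z^\dagger Z=(q^\dagger q)^{1/2}$ is bounded. As $\det G$ is outer, $Z$ is bounded and analytic, and $\det Z$ has the same inner factor as $\det q$. If $U\psi\perp\mathcal H$, then $Z\psi=G^\dagger U\psi$ lies in $\mathcal H$ and is orthogonal to it, so $\psi=0$. For each $\psi_0\in\mathcal H$ orthogonal to $Z\mathcal H$, the vector $\psi=G\psi_0$ satisfies $U^\dagger\psi=Z^\dagger\psi_0\perp\mathcal H$. This gives $n_<$ independent solutions.

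If there were more, some nonzero solution $\psi$ would lie in $\Theta\mathcal H$, which has codimension $n_<$. The function
\begin{equation}
\varphi(z)=\Big(1+\sum_\alpha\frac{z_\alpha+z}{z_\alpha-z}\Big)^{-1}
\end{equation}
is bounded and analytic, and $\mathrm{Re}\,\varphi>0$ almost everywhere on the circle. Its zeros cancel the simple poles of $q_o^{-1}$ at the $z_\alpha$. Hence $\psi'=\varphi q^{-1}\psi$ lies in $\mathcal H$, and
\begin{equation}
0=\mathrm{Re}\braket{\psi|U\psi'}=\int_0^{2\pi}\frac{\mathrm dk}{2\pi}\,(\mathrm{Re}\,\varphi)\,\psi^\dagger\Sigma^{-1}\psi>0 .
\end{equation}
This contradiction completes the count.

\emph{In every gapped phase and at every Dirac transition, the half chain has exactly $n_<$ normalizable zero modes and exactly $n_<$ entanglement levels at $\zeta=\frac12$.}

Accidental midgap levels are thereby excluded, which an index or determinant argument cannot do. In a gapped phase, $P\Gamma P^\perp$ on a ring converges in trace norm to two half-chain blocks as $d\to\infty$, because $\Gamma$ decays exponentially. Exactly $2\nu$ levels then tend to $\frac12$, as observed in Ref.~\cite{ZQD}.

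It remains to prove Eq.~(\ref{main}). From here on, $q$ may be any $N\times N$ Laurent polynomial that depends smoothly on $m$. We assume that at $m_c$ its determinant has exactly $c$ zeros on the circle, all simple. For $m$ near $m_c$ we write these zeros as $z_\alpha=e^{\kappa_\alpha+ik_\alpha}$. Below, smooth means jointly smooth in $(k,m)$.

At a simple zero the kernel of $q$ is one dimensional. Near $(k_\alpha,m_c)$, the lowest eigenvalues of $q^\dagger q$ and $qq^\dagger$ are therefore isolated, with smooth unit eigenvectors $e$ and $e'$. Then $qe=\gamma e'$ with $\gamma$ smooth, and $q$ maps $e^\perp$ bijectively onto $e'^\perp$. The matrix $\tilde q$ that equals $q$ on $e^\perp$ and sends $e$ to $e'$ is smooth and invertible, and $\det q=\gamma\det\tilde q$. So $\gamma$ equals $1-z/z_\alpha$ times a smooth nonvanishing function. The lowest band energy $|\gamma|$ is then bounded above and below by constant multiples of
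\begin{equation}\label{gap}
\sqrt{\kappa_\alpha^2+(k-k_\alpha)^2}.
\end{equation}
The dynamical exponent is thus exactly one. At a regular transition $\mathrm d\kappa_\alpha/\mathrm dm\ne0$, so the correlation length $1/|\kappa_\alpha|$ also diverges with exponent one. The same factorization gives, near $k_\alpha$,
\begin{equation}\label{local}
U=\tilde U\,[1+(u_\alpha-1)ee^\dagger],\qquad u_\alpha=\frac{1-z/z_\alpha}{|1-z/z_\alpha|},
\end{equation}
with $\tilde U$ smooth and unitary.

To make Eq.~(\ref{local}) global, add $c$ decoupled dimers to each supercell, none of them split by a cut. This leaves the entropy unchanged and replaces $U$ by $U\oplus1_c$, with new basis vectors $n_\alpha$. Choose disjoint small arcs around the Dirac momenta. On arc $\alpha$, let $V(k)$ rotate $n_\alpha$ towards $e$ by a smooth angle that equals $\pi/2$ near $k_\alpha$ and vanishes near the ends of the arc. Let $V=1$ elsewhere. Put $U_0=1_N\oplus\mathrm{diag}(u_1,\dots,u_c)$.

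Near $k_\alpha$, the only singular factor of $VU_0^\dagger V^\dagger$ is $1+(\bar u_\alpha-1)ee^\dagger$. It cancels the one in Eq.~(\ref{local}). Hence $V'=(U\oplus1_c)VU_0^\dagger$ is smooth and unitary on the whole circle, and
\begin{equation}\label{normal}
\Gamma=\cV\,\Gamma_0\cV^\dagger,\qquad\cV=V'\oplus V,\qquad\Gamma_0=\begin{pmatrix}0&U_0\\U_0^\dagger&0\end{pmatrix}.
\end{equation}
For every $L$, the ground state is thus obtained from $c$ SSH chains and some dimers by a unitary transformation. Its matrix elements decay faster than any power of the distance, uniformly through the transition.

Let $P_0$ project on the $l$ whole supercells that approximate A, and put $\tilde P=\cV^\dagger P\cV$. Then
\begin{equation}\label{two}
\cS=E(\tilde P\Gamma_0\tilde P^\perp),\qquad E(P_0\Gamma_0P_0^\perp)=\sum_\alpha\cS_{\rm SSH}(l,L,\kappa_\alpha,\theta_\alpha).
\end{equation}
Here $\theta_\alpha=-Lk_\alpha$, because $u_\alpha$ is the function (\ref{ssh}) shifted by $k_\alpha$. With $F=\tilde P-P_0=\cV^\dagger[P,\cV]+P-P_0$, the two operators differ by
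\begin{equation}\label{diff}
\tilde P\Gamma_0\tilde P^\perp-P_0\Gamma_0P_0^\perp=F\,\Gamma_0\tilde P^\perp-P_0\Gamma_0F .
\end{equation}
The commutator $[P,\cV]$ connects only sites on opposite sides of a cut. The entries $F_{xx'}$ therefore decay faster than any power of the distances of $x$ and $x'$ from the cuts, uniformly in $l$, $L$, and $m$.

Label each supercell by the nearer cut and its signed distance from that cut. This embeds the ring in two infinite lines. Now let $m\to m_c$ and $d\to\infty$. The entries of $F$ converge, and the sum of the moduli of the entries bounds the trace norm. So $F$ converges in trace norm to a direct sum of two operators, one for each cut.

Within each line, the entries of $\Gamma_0$ are Riemann sums of bounded functions that converge uniformly away from the Dirac momenta. They tend to the entries of $\Gamma_0$ for the infinite critical chain. That operator is unitary, so the entries between the two lines tend to zero and the convergence is strong. Hence $P_0\Gamma_0P_0^\perp$ and its adjoint converge strongly, and the difference (\ref{diff}) converges in trace norm to a direct sum.

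By the comparison principle, the difference of the two entropies in Eq.~(\ref{two}) tends to a sum $s_j+s_{j'}$ of two cut contributions. Left and right cuts are described by the same function $s_j$, since exchanging them replaces both operators by their adjoints. Inserting Eq.~(\ref{Phi}) completes the proof.

\emph{Equation (\ref{main}) holds as $m\to m_c$ and $d\to\infty$, at arbitrary relative rates. The error is uniform as long as each pair $(\kappa_\alpha d,\theta_\alpha)$ stays a fixed distance from $(0,0\bmod2\pi)$.}

The excluded points are those where the ring has a zero-energy level. Near them the logarithmic terms of Eq.~(\ref{main}) still give $\cS$ up to $O(1)$, for every Slater-determinant ground state. Indeed, $\|F\|_1$ is bounded, and the filling of zero modes changes $\Gamma$ by an operator of rank at most $2c$. In the periodic gauge, moving $\theta_\alpha$ to $\pi$ changes the SSH block by a trace norm no larger than the total variation of $u$, which is bounded uniformly in $\kappa$. The claim follows from Eq.~(\ref{lip}) and the boundedness of $\Phi(\cdot,\cdot,\pi)$.

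Finally, Eq.~(\ref{limits}) gives the two ends of the crossover,
\begin{align}
\cS&=\frac c3\ln\Big(\frac L\pi\sin\frac{\pi l}L\Big)+c\,\Phi_0+s_j+s_{j'}+o(1),&&m=m_c,\label{chord}\\
\cS&=\frac13\sum_\alpha\ln\frac8{|\kappa_\alpha|}+s_j+s_{j'}+o(1),&&m\to m_c,\ |\kappa_\alpha|d\to\infty .
\end{align}
Equation (\ref{chord}) holds whenever the ground state is unique, because $\cS_{\rm SSH}$ is exactly independent of $\theta\neq0$ at $\kappa=0$. It identifies the number of Dirac points as the central charge. The same nonuniversal constants appear at the transition and on both sides of it.

\section{\label{secf}Discussion and conclusion}
We first comment on the use and the limits of these results. For the model (\ref{ham}), the quantities $\kappa_\alpha$ and $k_\alpha$ come from the quadratic (\ref{det}). Entropies near different transitions, for example in the momentum-lattice realization suggested in Ref.~\cite{ZQD}, can therefore be collapsed with one additive constant per transition and no fitted length scale.

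The function $\Phi$ and the constants $s_j$ are defined by convergent traces, and we have not reduced them to closed forms. The limit in Eq.~(\ref{main}) is taken at fixed period, and we give no rate of convergence. Our exponents refer to the bulk gap and the correlation length, not to the open-chain winding estimator fitted in Ref.~\cite{ZQD}. The restriction to simple zeros excludes only the points $\Pi=J^N$, $|D|=2J^N$ of the phase diagram. It cannot be dropped, since the bulk-boundary correspondence can fail at a double zero~\cite{ChouYu}.

To summarize, we have proved that near simple Dirac points the entanglement entropy of a multiband chiral chain follows one universal finite-size crossover, including the constant term. For the moir\'e-modulated extended SSH model, this establishes the invariance of the universality class and the relation $c=|\Delta\nu|$ for all coprime periods and almost all hoppings. Edge modes and midgap entanglement levels agree exactly in number, and the reentrant sequence grows without bound with the period. It remains open whether the number of transitions is of order $a_1a_2$ when both periods grow, and how the crossover behaves in the incommensurate limit.

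\begin{thebibliography}{99}
\bibitem{Cao} Y. Cao \emph{et al.}, Nature \textbf{556}, 43 (2018).
\bibitem{Vu} D. Vu and S. Das Sarma, Phys. Rev. Lett. \textbf{126}, 036803 (2021).
\bibitem{Zhang25} G.-Q. Zhang, L.-Z. Tang, L. F. Quezada, S.-H. Dong, and D.-W. Zhang, Commun. Phys. \textbf{8}, 275 (2025).
\bibitem{Niu} Y. Niu, H. Liu, and Z. Xu, arXiv:2605.00543.
\bibitem{Meng} F.-M. Meng and Q.-B. Zeng, arXiv:2606.07274.
\bibitem{ZQD} G.-Q. Zhang, L. F. Quezada, and S.-H. Dong, arXiv:2601.09997.
\bibitem{ZDZ} G.-Q. Zhang, S.-H. Dong, and D.-W. Zhang, arXiv:2612.36134.
\bibitem{DeGottardi} W. DeGottardi, D. Sen, and S. Vishveshwara, Phys. Rev. Lett. \textbf{110}, 146404 (2013).
\bibitem{VJP} R. Verresen, N. G. Jones, and F. Pollmann, Phys. Rev. Lett. \textbf{120}, 057001 (2018).
\bibitem{Balabanov} O. Balabanov, D. Erkensten, and H. Johannesson, Phys. Rev. Res. \textbf{3}, 043048 (2021).
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.
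\bibitem{CFH} H. Casini, C. D. Fosco, and M. Huerta, J. Stat. Mech. (2005) P07007.
\bibitem{WGK} Y. Wang, T. Gulden, and A. Kamenev, Phys. Rev. B \textbf{95}, 075401 (2017).
\bibitem{JK} B.-Q. Jin and V. E. Korepin, J. Stat. Phys. \textbf{116}, 79 (2004).
\bibitem{KM} J. P. Keating and F. Mezzadri, Commun. Math. Phys. \textbf{252}, 543 (2004).
\bibitem{IJK} A. R. Its, B.-Q. Jin, and V. E. Korepin, J. Phys. A \textbf{38}, 2975 (2005).
\bibitem{IMM} A. R. Its, F. Mezzadri, and M. Y. Mo, Commun. Math. Phys. \textbf{284}, 117 (2008).
\bibitem{CMV} P. Calabrese, M. Mintchev, and E. Vicari, Phys. Rev. Lett. \textbf{107}, 020601 (2011).
\bibitem{PS} B. Pfirsch and A. V. Sobolev, Commun. Math. Phys. \textbf{358}, 675 (2018).
\bibitem{BEV} E. Basor, T. Ehrhardt, and J. A. Virtanen, arXiv:2307.00825.
\bibitem{RH} S. Ryu and Y. Hatsugai, Phys. Rev. B \textbf{73}, 245115 (2006).
\bibitem{Fidkowski} L. Fidkowski, Phys. Rev. Lett. \textbf{104}, 130502 (2010).
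\bibitem{GYY} Y. Guo, S. Yang, and X.-J. Yu, arXiv:2509.20054.
\bibitem{ChouYu} K.-H. Chou and X.-J. Yu, arXiv:2606.07380.
\bibitem{PE} I. Peschel and V. Eisler, J. Phys. A \textbf{42}, 504003 (2009).
\bibitem{Simon} L. Mirsky, Q. J. Math. \textbf{11}, 50 (1960); B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005).
\bibitem{MS} P. M\"uller and R. Schulte, arXiv:2104.12765.
\bibitem{Eisler} V. Eisler, G. Di Giulio, E. Tonni, and I. Peschel, arXiv:2007.01804, Eq.~(41) and the text below it.
\bibitem{CH} H. Casini and M. Huerta, Class. Quantum Grav. \textbf{26}, 185005 (2009).
\bibitem{RR} N. Wiener and P. Masani, Acta Math. \textbf{98}, 111 (1957); M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory} (Oxford University Press, New York, 1985).
\end{thebibliography}

\end{document}
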